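\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\1}{\mathds{1}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\renewcommand*{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

\title{A Short Proof of Joint Localization of Directed Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
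Bakhtin and Dow proved that $(1+1)$-dimensional directed polymers started at different points of one random environment localize in a common window of bounded size, if the reference walk is simple or Gaussian. We give a short, self-contained proof of their general criterion and of both applications. A comparison with a polymer confined to a half-plane replaces Busemann functions and infinite-volume polymer measures. A second moment estimate replaces the compactification argument for the localization of a single polymer. The proof covers all log-concave step densities, for which the result was known only conditionally.
\end{abstract}

\maketitle

\section{Introduction}

A {\it directed polymer} is a random walk whose law is reweighted by the energy it collects in a random space-time potential. Without the potential, the endpoint of the walk spreads over a region of size $\sqrt n$ in $n$ steps. The potential can stop this spreading, even though it is sampled afresh at every step.

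Localization of this kind is governed by {\it very strong disorder}, the property that the partition function is exponentially smaller than its mean. For lattice models, this property forces the endpoint distribution to have heavy atoms, see \cite{CH02}, \cite{CSY03}. It holds at all temperatures in dimensions $1+1$ and $1+2$, see \cite{CV06}, \cite{Lac10}. Bates and Chatterjee \cite{BC20} showed that it implies {\it geometric localization}: for a positive fraction of times, one window of bounded size carries nearly all of the endpoint mass. Their proof, and its extension to continuous space by Bakhtin and Seo \cite{BS20}, rest on a compactification of the space of probability measures modulo translations and on a variational principle there.

\bigskip

Bakhtin and Dow \cite{BD23} introduced {\it joint localization}, which asks for one window serving all starting points in a bounded set. In dimension $1+1$ they derived it from three conditions: localization of a single polymer, a path crossing inequality, and nondegeneracy of the first steps of the polymer as its length grows. They checked the conditions for Gaussian random walks and for the simple symmetric random walk (SSRW).

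Most of the difficulty lies in the first and third conditions. In \cite{BD23}, the third one comes from the infinite-volume polymer measures of \cite{BL19} in the Gaussian case, and from the Busemann functions of \cite{JR20} together with the shape theorem in the SSRW case. For other log-concave steps it remains a hypothesis. The first condition comes from \cite{BC20} and \cite{BS20}, combined in continuous space with a long proof of very strong disorder that uses a nonuniform local limit theorem.

In this note we prove the criterion and check its conditions without any of these inputs, treating lattice and continuous models together. Two arguments account for the simplification, and we have not found either of them in the literature.

The first one concerns nondegeneracy. Confine a polymer to the right of a straight wall that moves faster than the free polymer does. By monotonicity, one long confined polymer dominates all shorter polymers that end to the left of the wall. A bound that holds for all lengths at once therefore follows from a bound in expectation for the confined polymer. That bound is Jensen's inequality, because the confined polymer can make a prescribed excursion and then regain its distance from the wall at a fixed cost. The argument works for every log-concave step density.

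The second one concerns a single polymer. Suppose that a window carries mass $\eps$. The normalized partition function started from that window has mean one and tends to zero, so with probability bounded below it is huge after a fixed number of steps. A second moment estimate shows that, with probability still bounded below, it then outweighs all distant endpoints.

The remaining ideas are borrowed. Our proof of the criterion condenses that of \cite{BD23}. Bounding one polymer by another through path crossing is standard, see \cite{GRSY15}, \cite{JR20}, and we do it with the composition formula for totally positive kernels \cite{Kar68}. In first passage percolation, half-plane geodesics were studied using translations along the boundary in \cite{ADH15}, and the cancellation of expected passage times by stationarity appears in \cite{GM05}. For very strong disorder we use Lacoin's coarse graining and change of measure \cite{Lac10}, penalizing a rare event as in \cite{BeL17}. Size biasing and large values of the partition function are familiar tools in strong disorder, see \cite{JL25}. Lemma~\ref{lem:heavy} is a version of the theorem on heavy atoms from \cite{CH02}, \cite{CSY03}.

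\section{The setting and statements of main results}\label{sec:setting}

Let $\X$ be $\R$ or $\Z$, and let $\gamma$ be the Lebesgue or counting measure, respectively. The reference walk $S$ has i.i.d.\ steps distributed as a random variable $\xi$ with density~$p$ with respect to $\gamma$. We write $\rP_x,\rE_x$ for the walk started at $x$ and omit the subscript if $x=0$. The potential $F=(F_k)_{k\in\Z}$ is an i.i.d.\ sequence of stationary random continuous functions on $\X$ such that $F_0(0)$ is not a.s.\ constant. The symbols $\Prb,\E$ refer to $F$.

For a walk started from $x$ at time $m$, a time $n\ge m$, and a set $H$ of paths, let
\[
Z_x^{m,n}(H)=\rE_x\Big[e^{-\sum_{k=m}^{n-1}F_k(S_k)}\1_H\Big].
\]
The total mass of this measure is the point-to-line partition function $Z_x^{m,n}$. The polymer measure is $\mu_x^{m,n}(H)=Z_x^{m,n}(H)/Z_x^{m,n}$, and $\rho_x^{m,n}$ is the law of $S_n$ under it. For $n>m$, the density of $\rho_x^{m,n}$ is proportional to the point-to-point partition function
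\[
Z_{x,u}^{m,n}=\rE_x\Big[e^{-\sum_{k=m}^{n-1}F_k(S_k)}p(u-S_{n-1})\Big].
\]
We drop $m$ if $m=0$, and we write $Z^n,\mu^n,\rho^n$ for $Z_0^n,\mu_0^n,\rho_0^n$. We denote by $\Omega_0$ the set of potentials for which all these partition functions are finite.

\begin{assumption}[Continuous case]\label{as:A}
The space is $\X=\R$, and:
\begin{enumerate}[label=(\Roman*)]
\item $\E e^{2|F_0(0)|}<\infty$;
\item the covariance of $e^{-F_0(0)}$ and $e^{-F_0(x)}$ is nonnegative for every $x$;
\item for some $M>0$ and every $a$, the families $(F_0(x))_{x\le a}$ and $(F_0(x))_{x\ge a+M}$ are independent.
\end{enumerate}
\end{assumption}

\begin{assumption}[SSRW case]\label{as:B}
The space is $\X=\Z$, $p(\pm1)=1/2$, the variables $(F_0(x))_{x\in\Z}$ are i.i.d., and $\E e^{2|F_0(0)|}<\infty$.
\end{assumption}

Assumption~\ref{as:B} is the one in \cite{BD23}. It implies (I)--(III) on $\Z$ with $M=1$. Assumption~\ref{as:A} is weaker than its counterpart in \cite{BD23}, which also asks for smoothness and further exponential moments. Let $B_K(z)=[z-K,z+K]$.

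\begin{definition}
A family of probability measures $(\nu_a^n)_{n\ge0,\,a\in A}$ is {\it jointly localized with parameters} $(\delta,K,\theta)$ if
\[
\liminf_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\1\Big\{\sup_{z\in\R}\inf_{a\in A}\nu_a^k(B_K(z))>1-\delta\Big\}\ge\theta.
\]
For a single sequence $(\nu^n)$ we say {\it localized}.
\end{definition}

The first result is the general criterion, Theorem~2.1 of \cite{BD23}. (We use the numbering of the arXiv version.) In it, $G\subset\X$ is a measurable set unbounded in both directions.

\begin{theorem}\label{thm:general}
Let $F\in\Omega_0$ satisfy the following requirements.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{req:a} For each $\delta>0$ and $m\in\Z$, the sequence $(\rho_0^{m,n})_{n\ge m}$ is localized with parameters $(\delta,K,\theta)$ for some $K,\theta>0$.
\item\label{req:b} For all $a\le b$ in $G$ and $n\in\N$, the inequality $Z_{a,u}^nZ_{b,v}^n\ge Z_{a,v}^nZ_{b,u}^n$ holds for $\gamma^{\otimes2}$-almost all pairs $u\le v$.
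\item\label{req:c} For each $r>0$ there is an integer $m<0$ such that
\[
\liminf_{n\to\infty}\mu_0^{m,n}(S_0\in G,\ S_0<-r)>0,\qquad
\liminf_{n\to\infty}\mu_0^{m,n}(S_0\in G,\ S_0>r)>0.
\]
\end{enumerate}
Then, for each bounded $A\subset G$ and each $\delta>0$, the family $(\rho_a^n)_{n\ge0,\,a\in A}$ is jointly localized with parameters $(\delta,K,\theta)$ for some $K,\theta>0$.
\end{theorem}

The second result contains Theorems~2.2 (Gaussian steps) and~2.3 (SSRW) of \cite{BD23}. It also removes the hypothesis~\ref{req:c} from Corollary~2.1 there.

\begin{theorem}\label{thm:joint}
Suppose that Assumption~\ref{as:A} holds, $p$ is log-concave and $G=\R$, or that Assumption~\ref{as:B} holds and $G=2\Z$. Then, almost surely, for each bounded $A\subset G$ and each $\delta>0$, the family $(\rho_a^n)_{n\ge0,\,a\in A}$ is jointly localized with parameters $(\delta,K,\theta)$ for some $K,\theta>0$, which may depend on $F$.
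\end{theorem}

Requirement~\ref{req:a} is supplied by the third result. It includes Theorems~2.5 and~2.6 of \cite{BD23}, with the conditions on $p$ reduced to finite variance.

\begin{theorem}\label{thm:single}
Suppose that Assumption~\ref{as:A} holds and $\rE\xi^2<\infty$, or that Assumption~\ref{as:B} holds. Then, almost surely,
\[
\limsup_{n\to\infty}\frac1n\log Z^n<\log\E e^{-F_0(0)}.
\]
Moreover, for each $\delta>0$ there are nonrandom $K,\theta>0$ such that $(\rho^n)_{n\ge0}$ is almost surely localized with parameters $(\delta,K,\theta)$.
\end{theorem}

In proving Theorems~\ref{thm:joint} and~\ref{thm:single} we assume that
\[
\E e^{-F_0(0)}=1,\qquad \rE\xi=0.
\]
This loses no generality. Adding a constant to $F$ does not change the polymer measures. Passing to the walk $S_k-k\rE\xi$ and the potential $F_k(\cdot+k\rE\xi)$ preserves the law of $F$ and translates all the measures $\rho_a^n$, $a\in\X$, by the same amount. With this normalization, $\E Z_x^{m,n}(H)=\rP_x(H)$.

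Section~\ref{sec:finite} shows that the partition functions are finite. Theorems~\ref{thm:general}, \ref{thm:joint} and~\ref{thm:single} are proved in Sections~\ref{sec:general}, \ref{sec:joint} and~\ref{sec:single}, respectively. The last section does not use Sections~\ref{sec:finite}--\ref{sec:joint}.

\section{Finiteness of the Partition Functions}\label{sec:finite}

\begin{lemma}\label{lem:finite}
Under the hypotheses of Theorem~\ref{thm:joint}, $\Prb(\Omega_0)=1$.
\end{lemma}

\begin{proof}
There are $C,c>0$ such that $p(x)\le Ce^{-c|x|}$ for all $x$. This is trivial for the SSRW and is a standard property of log-concave densities \cite[Lemma~1]{CS10}. Hence $Z_{x,u}^{m,n}\le CZ_x^{m,n}$ and
\[
Z_x^{m,n}\le Ce^{c|x|-F_m(x)}\int e^{-c|y|}Z_y^{m+1,n}\,\gamma(dy).
\]
The integral does not depend on $x$ and has finite expectation.
\end{proof}

\section{Joint Localization for General Polymer Models}\label{sec:general}

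Suppose that integrable functions $f,g\ge0$ satisfy
\begin{equation}\label{eq:order}
f(u)g(v)\ge f(v)g(u)
\end{equation}
for almost all $u\le v$, and let $J$ be a left half-line, open or closed. Integrating over $J\times J^c$ and adding $\int_Jf\,d\gamma\int_Jg\,d\gamma$ to both sides, we obtain
\begin{equation}\label{eq:domination}
\int_Jf\,d\gamma\int g\,d\gamma\ \ge\ \int f\,d\gamma\int_Jg\,d\gamma.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $r>0$ with $A\subset[-r,r]$ and the corresponding $m$ from~\ref{req:c}. Let $\chi^n$ be the law of $S_0$ under $\mu_0^{m,n}$. For some $\eta>0$ and all large $n$, it gives mass at least $\eta$ to each of $G\cap(-\infty,-r)$ and $G\cap(r,\infty)$. By the Markov property,
\[
\rho_0^{m,n}=\int\rho_x^n\,\chi^n(dx).
\]
By \ref{req:b} and \eqref{eq:domination}, $\rho_x^n(J)$ is nonincreasing in $x\in G$ for every left half-line $J$. Restricting the integral to $G\cap(-\infty,-r)$ therefore gives $\rho_0^{m,n}(J)\ge\eta\rho_a^n(J)$ for all $a\in A$. Restricting it to $G\cap(r,\infty)$ gives the same for right half-lines. Adding the two bounds, we get
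\[
\sup_{a\in A}\rho_a^n\big(B_K(z)^c\big)\le\eta^{-1}\rho_0^{m,n}\big(B_K(z)^c\big)
\]
for all large $n$ and all $z,K$. It remains to apply \ref{req:a} with $\eta\delta$ in place of $\delta$.
\end{proof}

\section{Joint Localization for Log-Concave and Simple Random Walks}\label{sec:joint}

Throughout this section, the hypotheses of Theorem~\ref{thm:joint} hold. By Lemma~\ref{lem:finite} we may work on $\Omega_0$.

\subsection{Monotonicity}
We regard a function of the position at time $k$ as a function on $k+G$, which is $\R$ or a parity class of $\Z$. For finite nonnegative functions on this set, we write $f\preceq g$ if \eqref{eq:order} holds for all $u\le v$. Note that $f\preceq f$ for every $f$, and that $1\preceq g$ if $g$ is nondecreasing. Let $\check p(x)=p(-x)$.

\begin{lemma}\label{lem:order}
Let $f\preceq g$. If $f'\preceq g'$, then $ff'\preceq gg'$. Also, $f*p\preceq g*p$ and $f*\check p\preceq g*\check p$, provided that these convolutions are finite.
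\end{lemma}

\begin{proof}
For the first claim, multiply the two inequalities. For the second one, let $x<y$ in $k+G$ and $u<v$ in $k+1+G$. Then
\begin{equation}\label{eq:tp2}
\Delta(x,y):=p(u-x)p(v-y)-p(v-x)p(u-y)\ge0.
\end{equation}
For log-concave $p$ this holds because $u-x$ and $v-y$ lie between $u-y$ and $v-x$, and both pairs have the same sum. For the SSRW the subtracted term vanishes, because $(v-x)-(u-y)\ge4$. Since $\Delta$ is antisymmetric,
\begin{multline*}
(f*p)(u)\,(g*p)(v)-(f*p)(v)\,(g*p)(u)\\
=\iint_{x<y}\big[f(x)g(y)-f(y)g(x)\big]\Delta(x,y)\,\gamma(dx)\gamma(dy)\ge0.
\end{multline*}
The same argument applies to $\check p$.
\end{proof}

\begin{proof}[Proof of Requirement~\ref{req:b}]
For $a\le b$ in $G$, \eqref{eq:tp2} gives $Z_{a,\cdot}^1\preceq Z_{b,\cdot}^1$. Since $Z_{a,\cdot}^{n+1}=(e^{-F_n}Z_{a,\cdot}^n)*p$, Lemma~\ref{lem:order} gives $Z_{a,\cdot}^n\preceq Z_{b,\cdot}^n$ for all $n$. Both functions vanish outside $n+G$, so \ref{req:b} follows.
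\end{proof}

\subsection{Comparison with a Polymer in a Half-Plane}
Requirement~\ref{req:c} comes from the next proposition.

\begin{proposition}\label{prop:wall}
Let $j\in\N$ and $t\in\R$. If the event $H=\{S_j<t\}$ satisfies $\rP(H)>0$, then $\liminf_{n\to\infty}\mu^n(H)>0$ almost surely.
\end{proposition}

We need a speed that the walk can exceed but the polymer does not. The following lemma, proved in Section~\ref{sec:speed}, provides it.

\begin{lemma}\label{lem:speed}
There is $w$ with $\rP(\xi>w)>0$ such that, for every $L>0$, we have $\mu^n(S_n\le wn-L)\to1$ almost surely.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:wall}]
For $L>0$ let
\[
D_N=\{S_k>wk-L\ \text{ for }1\le k\le N\}
\]
be the event that the path stays to the right of the wall. We have $\rP(D_N)\ge\rP(\xi>w)^N>0$. Since the walk can make steps longer than $w$, there is $\ell\ge j$ with $\rP(H\cap\{S_\ell\ge w\ell\})>0$. Fix $L$ so large that
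\[
Q=H\cap\{S_\ell\ge w\ell\}\cap D_\ell
\]
has positive probability. We will show that
\begin{align}
\mu^n(H)&\ge\mu^n(S_n\le wn-L)\,\mu^N(H\mid D_N),&& j<n\le N,\label{eq:comparison}\\
\E\big[-\log\mu^N(H\mid D_N)\big]&\le\ell\,\E F_0(0)-\log\rP(Q),&& N>\ell.\label{eq:cost}
\end{align}
By \eqref{eq:cost} and Fatou's lemma, $\limsup_N\mu^N(H\mid D_N)>0$ almost surely. The proposition follows if we let first $N\to\infty$ and then $n\to\infty$ in \eqref{eq:comparison}, using Lemma~\ref{lem:speed}.

\smallskip
{\it Proof of \eqref{eq:comparison}.} We split paths at time $j$. Let $d_k$ be the indicator of $(wk-L,\infty)$, so that $1\preceq d_k$. The weights of the initial piece, without and with the wall, are given by $f_1=Z_{0,\cdot}^1$, $g_1=d_1f_1$, and
\[
f_{k+1}=(e^{-F_k}f_k)*p,\qquad g_{k+1}=d_{k+1}\big((e^{-F_k}g_k)*p\big).
\]
The weights of the final piece are given by $\hat f_n=1-d_n$, $\hat g_N=d_N$, and
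\[
\hat f_k=e^{-F_k}(\hat f_{k+1}*\check p),\qquad \hat g_k=d_ke^{-F_k}(\hat g_{k+1}*\check p).
\]
All these convolutions are finite on $\Omega_0$. We have $f_1\preceq g_1$. We also have $\hat f_n\preceq\hat g_n$, because $\hat f_n(v)\hat g_n(u)=0$ whenever $u\le v$. Applying Lemma~\ref{lem:order} forward from time $1$ and backward from time $n$, we obtain $f_j\hat f_j\preceq g_j\hat g_j$. These two products are the densities of the measures
\[
Z^n(S_j\in\cdot\,,\ S_n\le wn-L)\qquad\text{and}\qquad Z^N(\{S_j\in\cdot\,\}\cap D_N).
\]
So \eqref{eq:domination} with $J=(-\infty,t)$ gives
\[
Z^n(H)\,Z^N(D_N)\ge Z^n(S_n\le wn-L)\,Z^N(H\cap D_N),
\]
which is \eqref{eq:comparison}.

\smallskip
{\it Proof of \eqref{eq:cost}.} The variable $\log Z^N(D_N)$ is integrable: it is at most $Z^N$, and by Jensen's inequality it is at least $\log\rP(D_N)-\rE[\sum_{k<N}F_k(S_k)\mid D_N]$. Call its mean $a_N$. The conditional mean of $Z^{N+\ell}(D_{N+\ell})$ given $F_0,\dots,F_{N-1}$ is at most $Z^N(D_N)$, so Jensen's inequality gives
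\begin{equation}\label{eq:decreasing}
a_{N+\ell}\le a_N.
\end{equation}
Let $h(x)$ be the value of $Z^N(D_N)$ in the shifted potential $(F_{\ell+k}(x+\cdot))_k$. By stationarity, $\E\log h(x)=a_N$ for every $x\in\X$. A path in $Q$ has $S_\ell\ge w\ell$. If it continues so that $S_{\ell+k}-S_\ell>wk-L$ for $1\le k\le N$, then it belongs to $H\cap D_{N+\ell}$. Hence
\[
Z^{N+\ell}(H\cap D_{N+\ell})\ge\rP(Q)\,\rE\Big[e^{-\sum_{k=0}^{\ell-1}F_k(S_k)}h(S_\ell)\Bigm|Q\Big].
\]
By Jensen's inequality and Fubini's theorem,
\[
\E\log Z^{N+\ell}(H\cap D_{N+\ell})\ge\log\rP(Q)-\ell\,\E F_0(0)+a_N.
\]
Subtracting this from \eqref{eq:decreasing}, we obtain \eqref{eq:cost} for $N+\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
We check that Theorem~\ref{thm:general} applies almost surely. It suffices to consider rational $\delta$ and $r$. Requirement~\ref{req:a} follows from Theorem~\ref{thm:single} and stationarity in time, and \ref{req:b} was proved above. Since $\xi$ is centered and not constant, for each $r$ there is an even $j$ with $\rP(S_j<-r)>0$ and $\rP(S_j>r)>0$. As $j$ is even, $S_j\in G$. The mirror image of our model satisfies the same hypotheses as the model itself. Proposition~\ref{prop:wall}, applied to both of them with starting time $m=-j$, gives \ref{req:c}.
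\end{proof}

\subsection{Proof of Lemma~\ref{lem:speed}}\label{sec:speed}
We will find $s\in(0,1]$ and $w_0$ with $\rP(\xi>w_0)>0$ such that $\E[\mu^n(U_n)^{s/2}]$ decays exponentially, where $U_n=\{S_n\ge w_0n\}$. Then $\mu^n(U_n)\to0$ almost surely, and any $w>w_0$ close enough to $w_0$ will do. By the Cauchy--Schwarz and Jensen inequalities,
\begin{equation}\label{eq:speed}
\big(\E[\mu^n(U_n)^{s/2}]\big)^2\le\E[Z^n(U_n)^s]\;\E[(Z^n)^{-s}]\le\E[Z^n(U_n)^s]\,\big(\E e^{sF_0(0)}\big)^n.
\end{equation}
For every $\lambda>0$ we have $\rP(U_n)\le\tau^n$, where $\tau=\rE e^{\lambda(\xi-w_0)}$.

In the continuous case take $s=1$. The right-hand side of \eqref{eq:speed} is then at most $(\tau\,\E e^{F_0(0)})^n$, and $\tau$ can be made arbitrarily small. Indeed, if $\xi$ is unbounded above, fix $\lambda$ with $\rE e^{\lambda\xi}<\infty$ and let $w_0\to\infty$. If $\xi$ has essential supremum $b<\infty$, take $w_0=b-1/\lambda$, let $\lambda\to\infty$, and use $\rP(\xi=b)=0$.

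In the SSRW case, $U_n$ consists of at most $(2\tau)^n$ paths, each of probability $2^{-n}$. Since $x\mapsto x^s$ is subadditive, the right-hand side of \eqref{eq:speed} is at most
\[
\big(2\tau\cdot2^{-s}\,\E e^{-sF_0(0)}\,\E e^{sF_0(0)}\big)^n.
\]
The product of the two expectations is $1+O(s^2)$, so we can fix $s>0$ for which it is less than $2^s$. For $w_0=1-\lambda^{-2}$ and $\lambda\to\infty$ we have $2\tau=e^{1/\lambda}(1+e^{-2\lambda})\to1$, which completes the proof. \qed

\section{Very Strong Disorder and Localization of a Single Polymer}\label{sec:single}

\subsection{Derivation of Theorem~\ref{thm:single} from Three Lemmas}
Let $\omega_k=e^{-F_k}$, $\kappa=\E[\omega_0(0)^2]$, and $R(x)=\E[\omega_0(0)\omega_0(x)]-1$. Then $0\le R\le\kappa-1$, and $R(x)=0$ for $|x|\ge M$. For a probability measure $\nu$ on $\X$ we write $Z_\nu^n(H)=\int Z_x^n(H)\,\nu(dx)$. We also set
\[
\Fc_k=\sigma(F_i:i<k),\qquad \alpha_k=\sup_{z\in\X}\rho^k(B_M(z)).
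\]
The first lemma is very strong disorder. The second one says that some window often carries mass $\eps$. The third one raises this mass to $1-\delta$.

\begin{lemma}\label{lem:fractional}
There are $C,c>0$ such that $\E[(Z_\nu^n)^{3/4}]\le Ce^{-cn}$ for all $n$ and all $\nu$ supported in $B_M(0)$.
\end{lemma}

By Markov's inequality and the Borel--Cantelli lemma, it follows that almost surely
\begin{equation}\label{eq:vsd}
Z^n\le e^{-cn}\quad\text{for all large }n.
\end{equation}

\begin{lemma}\label{lem:heavy}
There is $\eps>0$ such that $\liminf_{n}\frac1n\sum_{k=0}^{n-1}\1\{\alpha_k>\eps\}\ge\eps$ almost surely.
\end{lemma}

\begin{lemma}\label{lem:boost}
For all $\eps,\delta>0$ there are $T\in\N$ and $K,q>0$ such that every $\nu$ with $\nu(B_M(0))>\eps$ satisfies
\[
\Prb\big\{Z_\nu^T(|S_T|>K)<\delta Z_\nu^T\big\}\ge q.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
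The first claim follows from \eqref{eq:vsd}. Take $\eps$ from Lemma~\ref{lem:heavy} and then $T,K,q$ from Lemma~\ref{lem:boost}. Let $X_k=\1\{\sup_z\rho^k(B_K(z))>1-\delta\}$. The measure $\rho^{k+T}$ equals $Z_\nu^T(S_T\in\cdot\,)/Z_\nu^T$, computed for the $\Fc_k$-measurable $\nu=\rho^k$ in the potential $(F_{k+i})_{i\ge0}$, which is independent of $\Fc_k$. Lemma~\ref{lem:boost} and stationarity in space thus give
\[
\E[X_{k+T}\mid\Fc_k]\ge q\,\1\{\alpha_k>\eps\}.
\]
Along each residue class modulo $T$, the variables $X_{k+T}-\E[X_{k+T}\mid\Fc_k]$ are bounded martingale differences, so their averages tend to zero almost surely. By Lemma~\ref{lem:heavy}, localization holds with $\theta=q\eps$.
\end{proof}

\subsection{Decay of Fractional Moments}

\begin{proof}[Proof of Lemma~\ref{lem:fractional}]
We first find a rare event that carries most of the mean of the partition function. The number $\sigma=\int R\,d\gamma$ is finite and positive. Indeed, $R\ge0$, $R(0)>0$, and for $\X=\R$ Fatou's lemma gives $\liminf_{x\to0}R(x)\ge R(0)$. For a large integer $\ell$, let $m=\ell^2$, let $I_i=[(2i-1)\ell,(2i+1)\ell)\cap\X$ for $i\in\Z$, and set
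\[
V=\frac1m\sum_{k=0}^{m-1}\int_{|x|\le\ell^{3/2}}(\omega_k(x)-1)\,\gamma(dx),\qquad \Ec=\{V>\sigma/2\}.
\]
The variable $V$ is centered, with variance at most $3\sigma\ell^{-1/2}$. This remains true if each domain of integration is replaced by a nonrandom subset. In particular, $\Prb(\Ec)\to0$ as $\ell\to\infty$.

For a fixed path $S$, let $\Prb_S$ be the probability measure with density $\prod_{k=0}^{m-1}\omega_k(S_k)$ with respect to $\Prb$. Suppose that $|S_k|\le\ell^{3/2}-M$ for all $k<m$. Write $V=V'+V''$, where $V'$ collects the integrals over $\{|x-S_k|<M\}$. Applying (III) on each side of $S_k$, we see that $\omega_k(S_k)$ is independent of $(\omega_k(x))_{|x-S_k|\ge M}$. So $V''$ has the same law under $\Prb_S$ as under $\Prb$, and its second moment is at most $3\sigma\ell^{-1/2}$. Under $\Prb_S$, the variable $V'$ is an average of $m$ i.i.d.\ integrable variables with mean $\sigma$, whose law depends on neither $S$ nor $\ell$. By the law of large numbers, $\Prb_S(\Ec^c)\to0$ uniformly over such paths. By Kolmogorov's maximal inequality, a walk started in $I_0$ is such a path with probability $1-O(1/\ell)$.

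Since $\E[Z_x^m\1_{\Ec^c}]=\rE_x[\Prb_S(\Ec^c)]$, there are numbers $\eta=\eta(\ell)\in(0,1]$ tending to zero such that
\[
\Prb(\Ec)\le\eta^3,\qquad\sup_{x\in I_0}\E[Z_x^m\1_{\Ec^c}]\le\eta.
\]
Put $\varphi=\eta\1_\Ec+\1_{\Ec^c}$. Then $\E\varphi^{-3}\le2$. Using also $\varphi\le1$ and Chebyshev's inequality for the walk, we get
\[
u_i:=\sup_{x\in I_0}\E\big[\varphi\,Z_x^m(S_m\in I_i)\big]\le\min\Big\{2\eta,\frac{C'}{1+i^2}\Big\},
\]
where $C'$ does not depend on $\ell$. By dominated convergence, we can fix $\ell>M$ such that $\sum_iu_i^{3/4}\le1/2$.

Now let $i_0=0$ and $i_1,\dots,i_n\in\Z$, and set $Y=Z_\nu^{nm}(S_{km}\in I_{i_k}\text{ for }0\le k\le n)$. Let $\Phi$ be the product over $0\le k<n$ of the values of $\varphi$ in the potential shifted by $(km,2\ell i_k)$. The time blocks are independent, so $\E\Phi^{-3}\le2^n$ and, by the Markov property of the walk, $\E[\Phi Y]\le\prod_{k=1}^nu_{i_k-i_{k-1}}$. H\"older's inequality gives
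\[
\E Y^{3/4}\le(\E\Phi^{-3})^{1/4}(\E[\Phi Y])^{3/4}\le2^{n/4}\prod_{k=1}^nu_{i_k-i_{k-1}}^{3/4}.
\]
Summing over $i_1,\dots,i_n$ and using the subadditivity of $x\mapsto x^{3/4}$, we obtain $\E[(Z_\nu^{nm})^{3/4}]\le2^{-3n/4}$. Finally, $(Z_\nu^n)_n$ is a martingale, so $\E[(Z_\nu^n)^{3/4}]$ is nonincreasing in $n$, and the lemma follows.
\end{proof}

\subsection{From Very Strong Disorder to Localization}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
Let $Y_k=Z^{k+1}/Z^k=\int\omega_k\,d\rho^k$. Given $\Fc_k$, this variable has mean $1$ and variance $\iint R(x-y)\rho^k(dx)\rho^k(dy)\le\kappa\alpha_k$. By Jensen's inequality, $\E[Y_k^{-2}\mid\Fc_k]\le\E e^{2F_0(0)}$. So the Cauchy--Schwarz inequality gives a constant $C_1$ such that
\[
\E[Y_k^{-1}\mid\Fc_k]=1+\E[(1-Y_k)Y_k^{-1}\mid\Fc_k]\le1+C_1\sqrt{\alpha_k}.
\]
Hence $(Z^n)^{-1}\exp(-C_1\sum_{k=0}^{n-1}\sqrt{\alpha_k})$ is a positive supermartingale, and it is almost surely bounded. Together with \eqref{eq:vsd}, this gives $\liminf_n\frac1n\sum_{k=0}^{n-1}\sqrt{\alpha_k}\ge c/C_1$. Since $\sqrt{\alpha_k}\le\sqrt\eps+\1\{\alpha_k>\eps\}$, any $\eps>0$ with $\eps+\sqrt\eps\le c/C_1$ will do.
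\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boost}]
Let $\nu'$ be $\nu$ conditioned on $B_M(0)$, and set
\[
Y=Z_{\nu'}^T,\qquad U=Z_\nu^T(|S_T|>K),\qquad\Lambda=\frac8{\eps\delta}.
\]
Then $Z_\nu^T\ge\eps Y$, $\E Y=1$, and $\E Y^2\le\kappa^T$. On the event $\Gamma=\{Y>\Lambda,\ U\le8\}$ we have $U<\delta Z_\nu^T$, so it suffices to bound $\Prb(\Gamma)$ from below.

By Lemma~\ref{lem:fractional}, we can fix $T$, independently of $\nu$, so that
\begin{equation}\label{eq:small}
\E[Y\1\{Y\le\Lambda\}]\le\Lambda^{1/4}\,\E Y^{3/4}\le1/4.
\end{equation}
Let $S$ and $S'$ be independent walks with initial laws $\nu$ and $\nu'$. Then
\[
\E[YU]=\rE\Big[\1\{|S_T|>K\}\prod_{k=0}^{T-1}\big(1+R(S_k-S'_k)\big)\Big].
\]
The product is at most $\kappa^T$, and it equals $1$ unless $|S_k-S_k'|<M$ for some $k<T$. In the latter case, since $|S_0'|\le M$, we have $|S_T|\le2M+\Sigma$, where $\Sigma$ is the total length of the $2T$ steps of the two walks. The law of $\Sigma$ does not depend on $\nu$. So we can fix $K$, independently of $\nu$, such that
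\[
\E[YU]\le1+\kappa^T\,\rP(2M+\Sigma>K)\le2.
\]
It follows that $\E[Y\1\{U>8\}]\le1/4$. With \eqref{eq:small}, this gives $\E[Y\1_\Gamma]\ge1/2$. By the Cauchy--Schwarz inequality, $\Prb(\Gamma)\ge\kappa^{-T}/4$, and we take this number as $q$.
\end{proof}

\end{document}
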